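\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Cotangent Models of Nilpotent Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
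\newcommand{\uu}{\mathfrak u}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\maketitle

\begin{abstract}
Let $\tO$ be a finite cover of a nilpotent orbit in a complex simple Lie
algebra. We determine when $\Spec\C[\tO]$ is isomorphic to
$(T^*X)^{\aff}$ for a smooth variety $X$ of half its dimension, and when
$X$ can be chosen quasi-affine. The answer is an explicit list in every
type. This extends the classification of Jia from quasi-affine varieties
to all smooth varieties, and from orbit closures to all covers.
\end{abstract}

\section{Introduction.}

Varieties are complex, irreducible and separated. For a variety $Z$, put
$Z^{\aff}=\Spec\C[Z]$. A \emph{cotangent model} of an affine variety $Y$
is a smooth variety $X$ such that
\[
Y\cong(T^*X)^{\aff},\qquad \dim Y=2\dim X.
\]
The isomorphism need not respect any Poisson bracket or grading. The
dimension condition is automatic for quasi-affine $X$. Without it, every
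normal affine variety would have a model (Proposition
\ref{prop:dimension}).

Let $G$ be a simply connected simple group with Lie algebra $\g$, and let
$\tO$ be a connected finite cover of a nonzero nilpotent orbit $\OO$. The
algebra $\C[\tO]$ is graded and contains $\g$ in degree two. Call $\tO$
\emph{saturated} if the degree two part equals $\g$. By Brylinski and
Kostant \cite{BK}, every cover has the same affinization as a saturated
cover for a possibly larger simple Lie algebra. It therefore suffices to
treat saturated covers. Birational induction is recalled in Section
\ref{sec:covers}.

\begin{theorem}\label{thm:main}
Let $\tO$ be saturated. Then $\tO^{\aff}$ has a cotangent model if and
only if $\tO$ is birationally induced from a cover $\tO_M$ for a Levi
subgroup $M\subseteq G$, where either $\tO_M=\{0\}$, or $\tO_M$ covers an
orbit in one simple factor $\s$ of $\m$ and appears below.
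\[
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}l}
\toprule
\g&\s&\tO_M&\text{range}\\
\midrule
A_{2m-1}&\g&\hO_{(2^m)}&m\geq1\\[2pt]
B_n\ (n\geq3)&\g&\OO_{(2^2,1^{2n-3})},\ \hO_{(3,1^{2n-2})}&\\[2pt]
C_n\ (n\geq2)&C_k&\OO_{(2^r,1^{2k-2r})}&1\leq r<k\leq n\\
&C_k&\hO_{(2^r,1^{2k-2r})}&1\leq r\leq k\leq n\\[2pt]
D_n\ (n\geq4)&D_k&\OO_{(2^{2r},1^{2k-4r})}&4\leq 2r+2\leq k\leq n\\
&\g&\hO_{(3,1^{2n-3})}&\\
&\g&\hO_{(2^n)}&n\text{ even}\\[2pt]
E_6&\g&\OO_{A_1}&\\
&D_5&\OO_{(2^2,1^6)}&\\[2pt]
E_7&\g&\OO_{A_1},\ \OO_{2A_1},\ \hO_{(3A_1)''}&\\
&D_6&\OO_{(2^2,1^8)}&\\
\bottomrule
\end{array}
\]
A hat denotes the connected double cover, $C_1$ denotes a long root
$\mathfrak{sl}_2$, and both very even orbits $(2^n)$ are allowed.
\end{theorem}

\begin{theorem}\label{thm:quasi-affine}
Let $\tO$ be saturated. Then $\tO^{\aff}$ has a quasi-affine cotangent
model if and only if $\tO$ appears in the table with $\s=\g$, or
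$\g=\mathfrak{sl}_n$ and $\tO=\OO_{(2^r,1^{n-2r})}$ with $4\leq2r+2\leq n$.
\end{theorem}

The ``if'' parts of both theorems hold without saturation, and the models
are explicit. For instance, $\hO_{(3A_1)''}^{\aff}$ has a model whose
affinization is the hypersurface $y^2=\det x$, where $x$ runs over the
$27$-dimensional exceptional Jordan algebra.

For orbit closures the answer can be read off from the label of the orbit.
Call $\OO$ \emph{birationally Richardson} if it is birationally induced
from a zero orbit. For a partition $\lambda$, padded with zeros, let
$o(\lambda)$ be the number of $i\geq1$ for which $\lambda_i-\lambda_{i+1}$
is odd.

\begin{theorem}\label{thm:closures}
A nonzero nilpotent orbit closure $\overline\OO$ has a cotangent model if
and only if it is normal and $\OO$ is listed below.
\[
\begin{array}{c@{\qquad}l}
\toprule
\text{type}&\text{orbits}\\
\midrule
A_n&\text{all orbits}\\
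B_n\ (n\geq3)&\OO_\lambda\text{ with }o(\lambda)=1,\text{ and }\OO_{(2^2,1^{2n-3})}\\
C_n\ (n\geq2),\ D_n\ (n\geq4)&\OO_\lambda\text{ with }o(\lambda)\leq2\\
G_2,\ F_4,\ E_8&\text{birationally Richardson orbits}\\
E_6&\text{birationally Richardson orbits},\ A_1,\ A_2+A_1\\
E_7&\text{birationally Richardson orbits},\ A_1,\ 2A_1,\ A_3\\
\bottomrule
\end{array}
\]
For every listed orbit, the normalization of $\overline\OO$ has a
cotangent model.
\end{theorem}

For example, $\overline\OO_{(4,1,1)}\subset\mathfrak{sp}_6$ has neither a
symplectic resolution nor a quasi-affine model. A model for it is the
variety of pairs $(l,x)$, where $l\subset\C^3$ is a line and
$x\in\Sym^2\C^3$ has image of rank one in $\Sym^2(\C^3/l)$.

Quasi-affine models of orbit closures were constructed by Fu and Liu
\cite{FuLiu}. Their counterparts for differential operators go back to
Levasseur and Stafford \cite{LS}, who also studied rings of
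$\operatorname{SO}_r$-invariants, related to our double covers in type
$C$. Jia \cite{JiaMin,JiaCot} classified the orbit closures with a
quasi-affine model, apart from the orbit $2A_1$ in $E_7$, which was then
settled in \cite{JiaE7}. These classification results form the case of
Theorem \ref{thm:quasi-affine} in which $\tO^{\aff}=\overline\OO$, and we
do not use them. The models $X=G/P$ are classical. What is new here is the
classification for arbitrary smooth $X$ and for covers, with the further
models that it produces. We do not classify all models of a given variety.

The idea of linearizing fiber dilation at the vertex comes from
\cite{JiaMin,JiaCot}. The idea of recognizing cotangent bundles as
attracting sets comes from \cite{Fu03,FuLiu}. When $X$ is not
quasi-affine, $T^*X$ does not embed in its affinization. We embed it in a
$\Q$-factorial terminalization instead. We then degenerate fiber dilation
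to a linear action, and show that no divisor of $\tO$ is lost from the
attracting set in the limit.

\section{Nilpotent covers and their terminalizations.}\label{sec:covers}

Put $A=\C[\tO]$, $Y=\Spec A$, and $2q=\dim Y$. The variety $Y$ is normal
and finite over $\overline\OO$, and $Y\setminus\tO$ has codimension at
least two. Let $\omega$ be the Kirillov--Kostant form, extended to
$Y_{\reg}$. Then $Y$ has symplectic singularities \cite[Section 3.2]{Mat}.
In particular it is canonical, and $\omega^q$ trivializes $K_Y$.

Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\OO$, and write
$\tO=G/H$ with $H\subseteq G_e$. Let $\gamma$ be the cocharacter with
derivative $h$. The action $\tau(t)(gH)=g\gamma(t)H$ covers
$x\mapsto t^2x$ and gives the grading
\[
A=\bigoplus_{k\geq0}A^{(k)},\qquad A^{(0)}=\C,\qquad \g\subseteq A^{(2)}.
\]
The \emph{degree} of a form or a vector field is its $\tau$-weight. Let
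$E$ be the vector field generating $\tau$. The form $\omega$ has degree
two, and the units of $A$ are constant.

We use the following results of \cite[Theorems 1, 3 and 4]{BK}. The Lie
algebra $A^{(2)}$ is simple, and $A$ is the graded algebra of functions on
a cover of a nilpotent orbit in $A^{(2)}$. Moreover $A^{(1)}=0$, except
when $\tO$ is the double cover of the minimal orbit of
$\mathfrak{sp}_{2n}$, $n\geq1$. In that case $Y=\C^{2n}$.

\begin{lemma}\label{lem:degrees}
A nonzero homogeneous $j$-form on $\tO$ has degree at least $j$. If
$A^{(1)}=0$, then $A$ has no nonzero derivation of negative degree.
\end{lemma}

\begin{proof}
Let $V$ be the finite-dimensional $G$-module generated by a nonzero
$j$-form of degree $k$. Evaluation at the base point is a nonzero
$H$-invariant element
\[
\epsilon\in V^*\otimes\Lambda^j(\g/\g_e)^*.
\]
The automorphism $\gamma(t)^{-1}\tau(t)$ fixes the base point and acts on
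its tangent space by $\Ad\gamma(t)^{-1}$. Hence $\epsilon$ has $h$-weight
$k$.

As a module over $\langle h,e\rangle$, we have $(\g/\g_e)^*\cong[e,\g]$.
If $V_i$ is the simple $\mathfrak{sl}_2$-module of highest weight $i>0$,
then $eV_i$ is $V_{i-1}$ with all weights raised by one. Thus $\epsilon$
lies in an $\mathfrak{sl}_2$-module with all weights raised by $j$. Since
$e$ kills $\epsilon$, we get $k\geq j$.

Now let $v\ne0$ be a derivation of negative degree. The $1$-form
$\beta=\iota_v\omega$ has degree at most one, hence exactly one. Then
$d\beta$ is a $2$-form of degree one, so it vanishes. By Cartan's formula
$\beta=d(\iota_E\beta)$, with $\iota_E\beta\in A^{(1)}$. Hence
$A^{(1)}\neq0$.
\end{proof}

The next lemma is a Moser argument, as in \cite{Na13}.

\begin{lemma}\label{lem:moser}
Every symplectic form of degree two on $Y_{\reg}$ is carried to $\omega$
by a graded automorphism of $Y$.
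\end{lemma}

\begin{proof}
The graded automorphisms form a linear algebraic group, whose Lie algebra
consists of the derivations of degree zero. It acts on the
finite-dimensional space of closed $2$-forms of degree two. For such a
form $\zeta$, the ratio $\zeta^q/\omega^q$ is a constant. So the
symplectic ones form an irreducible open subset.

Let $\zeta$ be symplectic, and let $\zeta'$ be any closed $2$-form of
degree two. Define $v$ by $\iota_v\zeta=\frac12\iota_E\zeta'$. Then $v$
has degree zero and $L_v\zeta=\zeta'$. Hence every orbit in this open
subset is open, and there is only one.
\end{proof}

Let $P=MU$ be a parabolic subgroup, and let $\tO_M$ be a connected
$M$-equivariant cover of a nilpotent orbit $\OO_M\subset\m$. Put
$Y_M=\tO_M^{\aff}$, with its finite map $\nu:Y_M\to\m$. Define
\[
W(P,\tO_M)=G\times_P(Y_M\times_{\m}\mathfrak p).
\]
This normal variety has a projection $p$ to $G/P$ with fiber
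$Y_M\times\uu$. It also has a projective, generically finite map
$[g,(y,x)]\mapsto\Ad(g)x$ onto a nilpotent orbit closure. Its open
$G$-orbit is a cover $\tO$, which is said to be \emph{birationally
induced} from $\tO_M$. Stein factorization gives a birational map
$\pi:W(P,\tO_M)\to Y$, so the ring of functions on $W(P,\tO_M)$ is $A$.
The action $\tau$ lifts. Since $W(P,\tO_M)$ is a Hamiltonian reduction of
$T^*G\times Y_M$, the form $\omega$ extends to a symplectic form on its
smooth locus. In particular $\pi$ is crepant.

These definitions apply to any connected reductive group, and birational
induction is transitive. A cover is \emph{birationally rigid} if it is not
birationally induced from a proper Levi subgroup. Every cover is
birationally induced from a birationally rigid pair $(M,\tO_M)$, which is
unique up to conjugacy. For this pair, $\pi$ is a $\Q$-factorial
terminalization. See \cite{Losev} for orbits, and \cite[Section 4.1]{Mat}
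and \cite[Chapters 2 and 7]{LMM} for covers.

For orbits, the following proposition is due to Namikawa \cite{Na09} and
Fu \cite{Fu10}. We give a proof for covers, using the deformations that
appear in \cite{Losev}.

\begin{proposition}\label{prop:terminalizations}
Every $\Q$-factorial terminalization of $Y$ has the form
$W(P,\tO_M)\to Y$ with $\tO_M$ birationally rigid.
\end{proposition}

\begin{proof}
Any two such terminalizations are connected by flops over $Y$
\cite[Corollary 1.1.3]{BCHM}. So it suffices to show that a flop of
$W=W(P,\tO_M)$ has the same form.

The fiber of $\pi$ over the vertex is $G/P$, and $\tau$ degenerates every
curve contracted by $\pi$ into this fiber. Also $(p,\pi)$ is finite. Hence
the cone of curves of $W$ over $Y$ is that of $G/P$, and the extremal
contractions are the maps
\[
W\longrightarrow W(P',\tO_{M'}).
\]
Here $P'$ is minimal among the parabolic subgroups properly containing
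$P$, and $\tO_{M'}$ is birationally induced from $\tO_M$. This map is
obtained from the corresponding map for the group $M'$ by applying
$G\times_{P'}(-\times_{\m'}\mathfrak p')$. Locally this operation is a
product with a smooth variety, so it preserves flops. We may therefore
replace $G$ by $M'$, and assume that $P$ is maximal and $\pi$ is small.

Let $P_1=P$, let $P_2$ be the opposite parabolic, and put
$W_i=W(P_i,\tO_M)$. Choose $z$ in the center of $\m$ with centralizer $M$.
Define
\[
\mathcal W_i=G\times_{P_i}\{(s,y,x)\in\A^1\times Y_M\times\mathfrak p_i:
x\in sz+\nu(y)+\uu_i\}.
\]
The fiber over $s=0$ is $W_i$. For $s\neq0$, the group $U_i$ acts simply
transitively on $sz+\nu(y)+\uu_i$. So over $s\neq0$ both families equal
$\Gm\times(G\times_MY_M)$. Hence the projective maps
$\mathcal W_i\to\A^1\times\g$ have the same Stein factorization
$\mathcal Y$, and the special fiber of $\mathcal Y$ is irreducible.

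By Zariski's main theorem, $\mathcal W_i\to\mathcal Y$ is an isomorphism
over $s\ne0$ and near the open orbit of $W_i$. This identifies the open
orbits of $W_1$ and $W_2$ with the same cover $\tO$. It also gives a
common open subset $\mathcal V$ of $\mathcal W_1$ and $\mathcal W_2$ with
special fiber $\tO$.

A character of $M$ defines a line bundle $\mathcal L_i$ on each $G/P_i$.
Choose it so that $\mathcal L_1$ is ample. Then $\mathcal L_2$ is
anti-ample. The two pullbacks to $\mathcal V$ agree over $s\neq0$, and the
special fiber is a principal prime divisor. So they are isomorphic on
$\mathcal V$, and hence on $\tO$. Since $W_1\to Y$ is small, $Y$ is
terminal, and the crepant map $W_2\to Y$ is also small. The strict
transform of a relatively ample class on $W_1$ is thus relatively
anti-ample on $W_2$. Therefore $W_2$ is the flop of $W_1$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Z$ be an affine variety with canonical singularities and $K_Z=0$. Let
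$W\to Z$ be projective, birational and crepant, with $W$ terminal. Then
every $\Gm$-action on $Z$ lifts to $W$.
\end{lemma}

\begin{proof}
Take an equivariant resolution of $Z$, and remove the exceptional divisors
of positive discrepancy. This leaves a smooth $\Gm$-variety $Z'$. The
prime divisors of $Z'$, and those of $W$, are exactly the divisors over
$Z$ of discrepancy zero. So $Z'$ and $W$ are isomorphic in codimension
one. A relatively ample line bundle on $W$ gives a line bundle on $Z'$
with the same section ring. Some power of the latter is linearizable.
Hence $\Gm$ acts on the section ring of that power, whose
$\operatorname{Proj}$ is $W$.
\end{proof}

\section{Fiber dilation and its degeneration.}\label{sec:fiber}

Let $X$ be a cotangent model of $Y$, and let $\phi:T^*X\to Y$ be the
resulting map. Fiber dilation induces an action $\sigma$ on $Y$ with
nonnegative weights on $A$.

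\begin{lemma}\label{lem:birational}
The map $\phi$ is birational, and $\phi^{-1}$ is an open immersion on an
open set $Y^0$ whose complement has codimension at least two. The
canonical form of $T^*X$ induces a symplectic form $\eta$ on $Y_{\reg}$,
and $\eta^q=c\,\omega^q$ for some $c\in\C^\times$.
\end{lemma}

\begin{proof}
Every rational function $u$ on $T^*X$ is algebraic over $A$, by the
dimension condition. So $au$ is integral over $A$ for some nonzero
$a\in A$. Since $T^*X$ is normal, $au\in A$. Hence $\phi$ is birational.

Suppose that a prime divisor $D\subset Y$ is dominated by no divisor of
$T^*X$. Take a rational function $u$ with a pole along $D$. Choose
$a\in A$ that vanishes on the images of the polar divisors of $u$ in
$T^*X$, but not identically on $D$. For large $k$, the function $a^ku$ is
regular on $T^*X$ and has a pole along $D$. This is impossible. So every
prime divisor of $Y$ has the same local ring as a prime divisor of $T^*X$,
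which gives $Y^0$.

The form $\eta$ is now defined and nondegenerate in codimension one, and
hence on $Y_{\reg}$. The ratio $\eta^q/\omega^q$ is a unit of $A$.
\end{proof}

\begin{lemma}\label{lem:embedding}
After removing a closed subset of codimension at least two from $X$, the
map $\phi$ factors through an open immersion of $T^*X$ into a
$\Q$-factorial terminalization of $Y$.
\end{lemma}

\begin{proof}
The removal does not change $\C[T^*X]$. A projective birational morphism
onto $X$ is an isomorphism in codimension one on $X$. So by Chow's lemma
we may assume that $X$ is quasi-projective.

Embed $T^*X$ as an open subset of a smooth variety $Z$ that is projective
over $Y$. The divisor $D$ of $\omega^q$ on $Z$ is effective and
exceptional, because $Y$ is canonical. It is disjoint from $T^*X$ by Lemma
\ref{lem:birational}. Run the minimal model program for $K_Z=D$ over $Y$,
with scaling \cite[Corollary 1.4.2]{BCHM}. At each step the contracted
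curves lie in the support of the transform of $D$, so $T^*X$ is untouched.
At the end this transform is effective, exceptional and nef over $Y$. It
vanishes by the negativity lemma. The output is therefore crepant,
$\Q$-factorial and terminal.
\end{proof}

Fix a maximal torus $T$, a Borel subgroup $B\supset T$, and the simple
roots $\Delta$, numbered as in Bourbaki. A simple root $\alpha$ is
\emph{cominuscule} if it has coefficient one in the highest root. Let
$\mu$ be zero or the fundamental coweight $\varpi_\alpha^\vee$ of a
cominuscule root. It gives a grading
$\g=\g_{-1}\oplus\g_0\oplus\g_1$. Choose an even integer $\ell>0$ such
that $\ell\mu$ is a cocharacter of $G$, and put
\[
\rho_\mu(t)=\tau(t^{\ell/2})\circ(\ell\mu)(t)^{-1}.
\]
This is an action on $Y$ and on each $W(P,\tO_M)$. It covers the action on
$\g$ with weights $2\ell,\ell,0$ on $\g_{-1},\g_0,\g_1$. The form $\omega$
has weight $\ell$.

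\begin{proposition}\label{prop:degeneration}
Assume that $\tO$ is saturated and $A^{(1)}=0$. After composing $\phi$
with a graded automorphism of $Y$, there is a $\Gm$-action $\Sigma$ on
$Y\times\A^1$, with nonnegative weights on functions and fixing the
coordinate $s$, whose restrictions $\sigma_s$ to the fibers satisfy
\[
\sigma_s=\tau(s)^{-1}\sigma\tau(s)\quad(s\neq0),
\qquad
\sigma_0(t^\ell)=\rho_\mu(t)
\]
for some $\mu$ as above.
\end{proposition}

\begin{proof}
Let $\xi$ be the derivation generating $\sigma$. By Lemma
\ref{lem:degrees}, the decompositions of $\xi$ and $\eta$ by degree are
finite sums
\[
\xi=\xi_0+\xi_1+\cdots,\qquad \eta=\eta_2+\eta_3+\cdots.
\]
The part of degree $2q$ in $\eta^q=c\,\omega^q$ shows that $\eta_2$ is
symplectic. By Lemma \ref{lem:moser}, we may assume that $\eta_2=\omega$.
Since $L_\xi\eta=\eta$, we obtain $L_{\xi_0}\omega=\omega$.

Consider the derivation $\Xi=\sum_k s^k\xi_k$ of $A\otimes\C[s]$. On
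$A\otimes\C[s^{\pm1}]$ it is conjugate to $\xi$ by the automorphism that
multiplies $A^{(k)}$ by $s^k$. So it is diagonalizable with nonnegative
integer eigenvalues, and the same holds on the stable subspace
$A\otimes\C[s]$. It generates an action $\Sigma$ with the stated fibers
over $s\neq0$. The action $\sigma_0$ is generated by $\xi_0$.

The vector field $v=\xi_0-\frac12E$ preserves $\omega$ and has degree
zero. Hence $\iota_v\omega=\frac12d(\iota_E\iota_v\omega)$, and $v$ has a
Hamiltonian in $A^{(2)}=\g$. So $v$ is the vector field of an element
$-\mu\in\g$, and $\sigma_0$ covers the linear action on $\g$ generated by
$1-\ad\mu$. This operator is diagonalizable with nonnegative integer
eigenvalues. The spectrum of $\ad\mu$ is symmetric about zero, so it lies
in $\{-1,0,1\}$. After conjugating by $G$, we may assume that $\mu$ is a
dominant coweight. Its value on the highest root is at most one, so $\mu$
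is zero or $\varpi_\alpha^\vee$ with $\alpha$ cominuscule.
\end{proof}

Let $\Gm$ act on a normal quasi-projective variety $W$, and suppose that
every point has a limit as $t\to0$. Define
\[
W^+=\Bigl\{w\in W:\ \lim_{t\to0}t\cdot w\text{ is a smooth point with no
negative tangent weight}\Bigr\}.
\]
Apply the Bia{\l}ynicki-Birula theorem \cite{BB} to $W_{\reg}$. It shows
that $W^+$ is open. If $W^+$ is nonempty, its fixed locus $F$ is smooth
and irreducible, and $W^+\to F$ is locally equivariantly a product with a
linear representation. The next lemma is a form of
\cite[Lemma 3.7]{Fu03}.

\begin{lemma}\label{lem:cotangent}
Suppose that $W^+\neq\emptyset$ and that $W_{\reg}$ has a symplectic form
of weight $\ell>0$. If all tangent weights along $F$ are divisible by
$\ell$, then $\dim W=2\dim F$. If $\dim W=2\dim F$, then $W^+\cong T^*F$.
\end{lemma}

\begin{proof}
Along $F$, the form pairs the weight $a$ with the weight $\ell-a$. So all
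weights lie in $[0,\ell]$, and the weight $\ell$ part is $T^*F$. Thus
$\dim W=2\dim F$ exactly when only $0$ and $\ell$ occur. In that case the
transition maps of $W^+\to F$ commute with scalars and are linear. So
$W^+$ is the normal bundle $T^*F$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Keep the assumptions and notation of Proposition \ref{prop:degeneration}.
Let $W$ be $Y$ or a $\Q$-factorial terminalization of $Y$, and suppose
that $\phi$ factors through an open immersion $T^*X\subseteq W$. Then
$\sigma_0$ lifts to $W$, and for the action $\rho_\mu$ we have
\begin{equation}\label{eq:star}
\operatorname{codim}_{\tO}(\tO\setminus W^+)\geq2.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:terminalizations}, the variety $W$ contains $\tO$
and carries the action $\tau$. By Lemma \ref{lem:lift}, the action
$\Sigma$ lifts to $\mathcal W=W\times\A^1$. All limits exist, because they
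exist in $Y\times\A^1$ and $W\to Y$ is proper. Put
$\mathcal B=\mathcal W\setminus\mathcal W^+$. Its fiber $\mathcal B_s$ is
the complement of $W^+$ for the action $\sigma_s$.

We claim that every irreducible component of $\mathcal B$ dominates
$\A^1$. Let $\delta$ be the $\Sigma$-weight zero component of the vector
field $\partial_s$ on $\mathcal W$. Then $\delta$ is $\Sigma$-invariant.
Since $s$ is invariant, $\delta(s)=1$. Let $\Phi_\varepsilon$ be the local
holomorphic flow of $\delta$. It also exists at singular points, as one
sees by embedding $\mathcal W$ locally in an affine space and extending
$\delta$.

Take $w\in\mathcal W$, with limit $w_0$. The set
\[
\{\Sigma(t)w:0<|t|\leq1\}\cup\{w_0\}
\]
is compact, so $\Phi_\varepsilon$ is defined near it for small
$\varepsilon$. Since $\Sigma$ preserves the integral curves of $\delta$,
the limit of $\Phi_\varepsilon(w)$ is $\Phi_\varepsilon(w_0)$. Near $w_0$,
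the map $\Phi_\varepsilon$ is a biholomorphism that preserves the vector
field generating $\Sigma$. So it preserves smoothness and tangent weights.
Hence $w\in\mathcal B$ if and only if $\Phi_\varepsilon(w)\in\mathcal B$.

Now let $w$ lie on exactly one component of $\mathcal B$. A small integral
curve through $w$ stays in that component, and $s$ is nonconstant on it.
This proves the claim.

The action $\sigma_1$ restricts to fiber dilation on $T^*X$, so
$\mathcal B_1$ is disjoint from $T^*X$. By Lemma \ref{lem:birational},
$\dim(\mathcal B_1\cap\tO)\leq2q-2$. For $s\neq0$ we have
$\mathcal B_s=\tau(s)^{-1}\mathcal B_1$, so the same bound holds for
$\mathcal B_s$. By the claim, each component of
$\mathcal B\cap(\tO\times\A^1)$ has dimension at most $2q-1$ and is not
contained in a fiber. Therefore $\dim(\mathcal B_0\cap\tO)\leq2q-2$.
Finally, $\sigma_0$ and $\rho_\mu$ define the same set $W^+$.
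\end{proof}

\section{Attracting sets of linear actions.}\label{sec:attracting}

Let $P=MU$ be a standard parabolic subgroup, and let $\Delta_M$ be the
simple roots of $M$. Consider $W=W(P,\tO_M)$ with the action $\rho_\mu$.
Let $L$ be the centralizer of $\mu$, and put $\n=\m\cap\g_1$. The formula
for $\rho_\mu$ also defines an action on $Y_M$, with nonnegative weights
on functions. Since $\nu$ is finite, the fixed locus of this action is
$\nu^{-1}(\n)$. It is the spectrum of the invariant ring, so it is
irreducible. The set $Y_M^+$ consists of the points whose limit is smooth.

\begin{lemma}\label{lem:chart}
The following statements hold.
\begin{enumerate}
\item $W^+$ is nonempty if and only if $Y_M^+$ is nonempty. In that case
its fixed locus is
\[
F=\{[g,(y,x)]:g\in L,\ y\in(Y_M)_{\reg},\ x\in\g_1\},
\]
and $\dim F=\dim\uu+\dim(\overline\OO_M\cap\n)$.
\item If $\mu=\varpi_\alpha^\vee$ and $\alpha\notin\Delta_M$, then
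\eqref{eq:star} fails.
\item If $\mu=\varpi_\alpha^\vee$, $\alpha\in\Delta_M$, and
$Y_M\setminus Y_M^+$ has codimension at least two, then so does
$W\setminus W^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the big cell $U^-P/P$, the variety $W$ is the product
$\uu^-\times Y_M\times\uu$, with a diagonal action. The weights on
$\uu^-\oplus\uu$ are $0$ and $\ell$. The fixed subspace is
$(\uu^-\cap\g_0)\oplus(\uu\cap\g_1)$, of dimension $\dim\uu$. So $W^+$
meets this chart in
\[
\uu^-\times Y_M^+\times\uu.
\]
Since $W^+$ is open, it is nonempty exactly when $Y_M^+$ is.

In that case $F$ is connected and meets the chart. So $p(F)$ lies in the
component $LP/P$ of the fixed locus of $\mu$ in $G/P$. The $L$-translates
of the big cell are invariant open sets that cover $LP/P$. Their union
$\Omega$ is the open orbit of the parabolic subgroup $LB^-$. It follows
that $W^+\subseteq p^{-1}(\Omega)$, and $p^{-1}(\Omega)$ is covered by the
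$L$-translates of the chart. This proves (1).

The $B^-$-stable prime divisors of $G/P$ are the closures of the cells
$B^-s_\beta P/P$ with $\beta\in\Delta\setminus\Delta_M$. Such a divisor
meets $\Omega$ exactly when $\beta$ is a root of $L$, that is, when
$\beta\ne\alpha$. Thus the complement of $\Omega$ contains a divisor if
and only if $\alpha\notin\Delta_M$. The equivariant map $\tO\to G/P$ is
smooth and surjective, which proves (2). Statement (3) follows from the
description of $W^+$ in the charts.
\end{proof}

For the rest of this section, assume that $\mu=\varpi_\alpha^\vee$ and
$\alpha\in\Delta_M$. Let $\s$ be the simple factor of $\m$ containing
$\alpha$. Put
\[
K=L\cap M,\qquad N=\exp\n,\qquad Q=KN.
\]
Then $Q$ is a maximal parabolic subgroup of $M$ with abelian unipotent
radical. Let $Q^-$ be its opposite, and let $\pr:\m\to\n$ be the graded
projection. For $y\in Y_M$, the limit of $y$ lies over $\pr(\nu(y))$.

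We recall the orbits of $K$ on $\n$ from \cite{MRS,RRS}. There are
strongly orthogonal roots $\gamma_1,\ldots,\gamma_d$ such that the orbits
are
\[
\n_r=K\cdot(e_{\gamma_1}+\cdots+e_{\gamma_r}),\qquad 0\leq r\leq d,
\]
and $\overline\n_r=\n_0\cup\cdots\cup\n_r$. Put $\OO_r=M\cdot\n_r$. For
$x\in\n$, the maps $\ad x:\m\cap\g_0\to\n$ and
$\ad x:\m\cap\g_{-1}\to\m\cap\g_0$ are adjoint up to sign. Hence
\begin{equation}\label{eq:half}
\dim\OO_r=2\dim\n_r,\qquad \OO_r\cap\n=\n_r.
\end{equation}

The pair $(\s,\alpha)$ has \emph{tube type} if $\n\setminus\n_d$ is a
hypersurface. This hypersurface is then defined by an irreducible
$K$-semi-invariant $\det$, with
$\det(kx)=(\gamma_1+\cdots+\gamma_d)(k)\det(x)$ for $k\in T$. Moreover,
$Q$ is then the Jacobson--Morozov parabolic of each $x\in\n_d$, so
$M_x\subseteq Q$. The possible pairs are the following, with $B_2$
regarded as $C_2$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
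\toprule
(\s,\alpha)&d&\OO_1,\ldots,\OO_d&\text{tube type}\\
\midrule
\mathfrak{sl}_k,\ \alpha_i&\min(i,k-i)&(2^r,1^{k-2r})&k=2i\\
\mathfrak{so}_k,\ \alpha_1\ (k\geq7)&2&(2^2,1^{k-4}),\ (3,1^{k-3})&\text{yes}\\
C_k,\ \alpha_k&k&(2^r,1^{2k-2r})&\text{yes}\\
D_k,\ \alpha_{k-1}\text{ or }\alpha_k&\lfloor k/2\rfloor&(2^{2r},1^{2k-4r})&k\text{ even}\\
E_6,\ \alpha_1\text{ or }\alpha_6&2&A_1,\ 2A_1&\text{no}\\
E_7,\ \alpha_7&3&A_1,\ 2A_1,\ (3A_1)''&\text{yes}\\
\bottomrule
\end{array}
\]
Let $r\geq1$. By \cite[Corollary 6.1.6 and Section 8.4]{CM}, the group
$\pi_1(\OO_r)$ has order two if $\s$ has type $C$, or if $r=d$ in tube
type. It is trivial otherwise. The map $T^*(M/Q)\to\overline\OO_d$ is
always birational, since either $M_x\subseteq Q$ for $x\in\n_d$, or
$\OO_d$ is simply connected.

\begin{lemma}\label{lem:small}
Let $\tO_M$ be a cover of $\OO_r$, with $r\geq1$. Suppose that $r<d$, or
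that the cover is nontrivial. Then $Y_M\setminus Y_M^+$ has codimension at
least two.
\end{lemma}

\begin{proof}
Fix $x\in\n_r$. We have $\pr(Q^-x)=\n_r\subset\OO_r$, and $Y_M$ is smooth
over $\OO_r$. So all points over $Q^-x$ belong to $Y_M^+$.

Suppose first that $r<d$. We show that $\OO_r\setminus Q^-x$ has
codimension at least two. Equivalently, $M\setminus M_xQ^-$ has
codimension at least two in $M$. Since $N\subseteq M_x$, this closed set
lies in the irreducible divisor $M\setminus NQ^-$. If the two were equal,
then $M_x$ would stabilize the big cell of $M/Q^-$. The stabilizer of that
cell is the maximal parabolic $Q$. We would get
\[
\dim\OO_r=\dim M/Q+\dim Qx=\dim\n+\dim\n_r.
\]
By \eqref{eq:half}, this forces $r=d$, a contradiction.

Now suppose that $r=d$. Then we are in tube type and $\tO_M$ is the double
cover. We first show that $Y_M$ is smooth over $\OO_{d-1}$. In each of the
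cases above, the transverse singularity of $\overline\OO_d$ along
$\OO_{d-1}$ is $\C^2/\{\pm1\}$ \cite{KP81,KP82,FJLS}. So over $\OO_{d-1}$,
either $Y_M$ is smooth, or $Y_M\to\overline\OO_d$ is \'etale. In the
second case, pulling back gives a connected \'etale double cover of
\[
M\times_Q(\n_d\cup\n_{d-1})\subseteq T^*(M/Q).
\]
This open set has complement of codimension at least two, so it is simply
connected. Hence the second case does not occur.

It remains to show that the points $x'\in\OO_d$ with
$\pr(x')\notin\n_d\cup\n_{d-1}$ form a closed set of codimension at least
two. The map $\OO_d=M/M_x\to M/Q$ is a fiber bundle with irreducible fiber
$\n_d$, and $Q^-x$ is the preimage of the big cell. Thus
$D=\OO_d\setminus Q^-x$ is an irreducible divisor, and it contains the set
in question. The element
\[
e_{\gamma_1}+\cdots+e_{\gamma_{d-1}}+e_{-\gamma_d}
\]
lies in $\OO_d$, as one sees by applying the reflection in $\gamma_d$. Its
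projection lies in $\n_{d-1}$. So it belongs to $D$ but not to the set in
question, which is therefore a proper closed subset of $D$.
\end{proof}

Inspection of the Dynkin diagrams shows that if $\s\neq\g$, then either
$\s$ has type $A$, or
\begin{equation}\label{eq:subdiagrams}
(\s,\g)=(C_k,C_n),\quad(D_k,D_n),\quad(D_5,E_6),\quad\text{or}\quad(D_6,E_7).
\end{equation}
Here $\alpha$ is a spin node of $\s$ in the second case, and the vector
node of $\s$ in the last two cases. If $\s$ has type $A$ and $\g$ does
not, then $\alpha$ is an end node of $\s$.

\begin{lemma}\label{lem:equivariant}
Suppose that $(\s,\alpha)$ has tube type and that $\OO_d$ has a connected
$M$-equivariant double cover. Then $M=G$, or $\g$ has type $C$.
\end{lemma}

\begin{proof}
Since $M_x\subseteq Q$ for $x\in\n_d$, the preimage of $\n_d$ in the cover
is a single $Q$-orbit. So it is connected. As $\n_d$ is the complement of
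the irreducible hypersurface $\det=0$ in a vector space, this preimage is
given by $y^2=\det x$. The torus $T$ acts on $y$ by a character. Hence
\[
\varpi=\tfrac12(\gamma_1+\cdots+\gamma_d)
\]
is a weight of $G$. It is the fundamental weight of $\s$ attached to
$\alpha$, viewed in the rational span of the roots of $\s$.

Assume that $M\neq G$ and that $\g$ does not have type $C$. By the list
above, $(\s,\alpha)$ is $A_{2m-1}$ with its middle node,
$D_{2m}\subset D_n$ with a spin node, or $D_5\subset E_6$ or
$D_6\subset E_7$ with the vector node. In each case some simple root
$\beta\notin\Delta_M$ is joined to exactly one node of $\s$, by a simple
edge. That node is an end node, the vector node, or a spin node,
respectively. Its coefficient in $\varpi$ is $\frac12$. Thus
$\langle\varpi,\beta^\vee\rangle=-\frac12$, a contradiction.
\end{proof}

\section{Classification of covers.}\label{sec:classification}

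\subsection{Construction of the models}

\begin{proposition}\label{prop:existence}
Let $\alpha\in\Delta_M$ be a cominuscule root of $\g$, and let $\tO_M$ be
an $M$-equivariant cover of $\OO_r$, with $r\geq1$. Suppose that $r<d$, or
that the cover is nontrivial. Let $\tO$ be the open orbit of
$W=W(P,\tO_M)$. Then the variety $F$ of Lemma \ref{lem:chart} is a
cotangent model of $\tO^{\aff}$. If $M=G$, then $F$ is quasi-affine.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:small} and \ref{lem:chart}, the complement of $W^+$ has
codimension at least two. Since $W$ is normal,
$\C[W^+]=\C[W]=\C[\tO]$. By \eqref{eq:half},
\[
\dim F=\dim\uu+\dim\n_r=\tfrac12\dim W.
\]
Lemma \ref{lem:cotangent} now gives $W^+\cong T^*F$. If $M=G$, then $W$ is
affine and $F$ is locally closed in it.
\end{proof}

When $M=G$, we have $F^{\aff}=\nu^{-1}(\n)$. For the double cover of
$\OO_d$, this is the normal hypersurface $y^2=\det x$. For $G=\operatorname{Sp}_6$,
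$\Delta_M=\{\alpha_2,\alpha_3\}$ and $\tO_M=\OO_1$, the variety $F$ is the
model of $\overline\OO_{(4,1,1)}$ given in the introduction.

\subsection{Necessary conditions}

\begin{lemma}\label{lem:orbit}
Let $W=W(P,\tO_M)$, with $P$ standard, satisfy the conclusions of
Proposition \ref{prop:transfer}. Then either $\OO_M=0$, or
$\mu=\varpi_\alpha^\vee$, $\alpha\in\Delta_M$, and $\OO_M=\OO_r$ for some
$r\geq1$.
\end{lemma}

\begin{proof}
The set $W^+$ is nonempty by \eqref{eq:star}. Since
$\rho_\mu(t)=\sigma_0(t^\ell)$ on $W$, all tangent weights of $\rho_\mu$
are divisible by $\ell$. By Lemmas \ref{lem:cotangent} and
\ref{lem:chart},
\[
\dim\OO_M=2\dim(\overline\OO_M\cap\n).
\]
If $\mu=0$, then $\n=0$, so $\OO_M=0$. Otherwise $\alpha\in\Delta_M$ by
Lemma \ref{lem:chart}(2). The closed $K$-stable set $\overline\OO_M\cap\n$
equals $\overline\n_r$ for some $r\geq0$. Then
$\OO_r\subseteq\overline\OO_M$, and the two orbits have the same dimension
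by \eqref{eq:half}. Hence they are equal.
\end{proof}

\begin{proposition}\label{prop:necessity}
Let $\tO$ be saturated, and suppose that $Y$ has a cotangent model. Then
$\tO$ is birationally induced from a birationally rigid cover $\tO_M$ that
is zero or appears in the table of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
If $A^{(1)}\neq0$, then $Y=\C^{2n}$. The cover $\tO$ is then birationally
rigid and appears in the table with $M=G$. Assume that $A^{(1)}=0$.
Normalize $\phi$ by Proposition \ref{prop:degeneration}, and embed $T^*X$
in a terminalization $W$ by Lemma \ref{lem:embedding}. By Proposition
\ref{prop:terminalizations}, we have $W=W(P,\tO_M)$ with $\tO_M$
birationally rigid. We may take $P$ standard. By Proposition
\ref{prop:transfer} and Lemma \ref{lem:orbit}, we may assume that
$\OO_M=\OO_r$ with $r\geq1$.

Suppose that $\tO_M=\OO_r$. The orbit $\OO_d$ is birationally Richardson,
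and so is every orbit in type $A$. Since $\tO_M$ is birationally rigid, we
have $r<d$, and $\s$ does not have type $A$. Thus $\s=\g$, or $(\s,\g)$ is
as in \eqref{eq:subdiagrams}. The table in Section \ref{sec:attracting}
now gives the entries without a hat.

Suppose that the cover is nontrivial. It is then the double cover. Either
$\s$ has type $C_k$ with $k\geq2$, in which case $\g$ has type $C$, or
$r=d$ in tube type. In the second case, Lemma \ref{lem:equivariant} shows
that $M=G$ or that $\g$ has type $C$. This gives the entries with a hat.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:quasi-affine}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:necessity}. Conversely, if $\tO_M$ is
zero, then $W(P,\tO_M)=T^*(G/P)$ and $G/P$ is a model. For an entry of the
table, conjugate $P$ to a standard parabolic subgroup. Then $\s$ contains
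a cominuscule root of $\g$ for which $\tO_M$ satisfies the hypotheses of
Proposition \ref{prop:existence}. The double covers in the table are
$M$-equivariant, because $M=G$ or $M$ is a product of
$\operatorname{Sp}_{2k}$ and general linear groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi-affine}]
The listed covers are exactly those covers of the orbits $\OO_r$, for
$M=G$ and $r\geq1$, such that $r<d$ or the cover is nontrivial. They have
quasi-affine models by Proposition \ref{prop:existence}.

Conversely, let $X$ be a quasi-affine model. The case $A^{(1)}\neq0$ is in
the list, so assume that $A^{(1)}=0$. Since $T^*X$ is quasi-affine, $\phi$
is an open immersion. Apply Proposition \ref{prop:transfer} and Lemma
\ref{lem:orbit} to $W=Y=W(G,\tO)$. We obtain $\mu=\varpi_\alpha^\vee$ and
$\OO=\OO_r$ with $r\geq1$.

It remains to exclude $\tO=\OO_d$. In that case $W'=T^*(G/Q)$ is a crepant
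resolution of $Y$, hence an isomorphism over $Y_{\reg}$. So
$Y^+\subseteq(W')^+$, and \eqref{eq:star} holds for $W'$. But $\alpha$ is
not a root of the Levi subgroup of $Q$. This contradicts Lemma
\ref{lem:chart}(2).
\end{proof}

\section{Orbit closures.}

We now prove Theorem \ref{thm:closures}. The ring $\C[T^*X]$ is normal, so
only normal closures can have a model. If $\overline\OO$ is normal, then
$\C[\OO]$ is generated by $\g$, and $\OO$ is saturated. A nontrivial cover
$\tO_M$ induces a nontrivial cover. Hence only the zero orbit and the
entries without a hat are relevant. In the other direction, the ``if''
part of Theorem \ref{thm:main} gives a model of the normalization
$\OO^{\aff}$ whenever $\OO$ is birationally induced from one of these.

\subsection{Classical types}

In type $A$, every orbit is birationally Richardson. In types $B$, $C$ and
$D$, delete pairs of equal columns from $\lambda$ for as long as possible,
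and call the result $\lambda^\flat$. It is an orthogonal or symplectic
partition, according to the type. It has $o(\lambda)$ columns, of distinct
lengths. We use two known facts.
\begin{enumerate}
\item If two such partitions differ by a pair of columns of length $m$,
then the larger orbit is birationally induced from the smaller one, taken
with the zero orbit of $\mathfrak{gl}_m$ \cite[Section 4.2]{Mat}.
\item If the columns of such a partition have distinct lengths, then the
normalized orbit closure is $\Q$-factorial and terminal, except for the
partitions $(2^{2r},1^2)$ in type $D$ \cite[Corollary 1.4.3]{Na09}. The
orbit is then birationally rigid.
\end{enumerate}
By (1), the orbit $\OO_\lambda$ is birationally induced from
$\OO_{\lambda^\flat}$. If $o(\lambda)\leq1$, the latter orbit is zero, and
a model exists.

Let $o(\lambda)=2$. In type $C$, we have $\lambda^\flat=(2^r,1^{2k-2r})$
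with $1\leq r<k$, which is in the table of Theorem \ref{thm:main}. In type
$D$, we have $\lambda^\flat=(2^{2r},1^{2k-4r})$ with $k\geq2r+1$. This is
in the table if $k\geq2r+2$. If $k=2r+1$, it is the orbit $\OO_d$ of
$D_k$, which is birationally Richardson. So a model exists in all these
cases.

In the remaining cases, $\OO_{\lambda^\flat}$ is nonzero and birationally
rigid by (2). Suppose that $\overline\OO_\lambda$ has a model. By
Proposition \ref{prop:necessity} and the uniqueness of the birationally
rigid pair, $\OO_{\lambda^\flat}$ is an entry without a hat. In types $C$
and $D$ this is impossible, since $\lambda^\flat$ has a part of size at
least three. In type $B$ it forces $M=G$ and $\lambda=(2^2,1^{2n-3})$, and
this orbit does have a model.

\subsection{Exceptional types}

The table of Theorem \ref{thm:main} has no entry of type $G_2$, $F_4$ or
$E_8$. In $E_6$ and $E_7$, the entries without a hat and with $M=G$ give
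the two minimal orbits and the orbit $2A_1$ of $E_7$. The minimal orbit of
$D_5$ induces the orbit $A_2+A_1$ of $E_6$, and the minimal orbit of $D_6$
induces the orbit $A_3$ of $E_7$ \cite{dGE}. Both induced orbits are
simply connected \cite[Section 8.4]{CM}, so both inductions are
birational. This completes the proof of Theorem \ref{thm:closures}.\qed

\subsection{The dimension condition}

We close by showing that the classification problem is empty without the
condition $\dim Y=2\dim X$.

\begin{proposition}\label{prop:dimension}
Every normal affine variety $Y$ is isomorphic to $(T^*X)^{\aff}$ for some
smooth variety $X$ of dimension $\dim Y+1$.
\end{proposition}

\begin{proof}
Embed $Y$ in $\A^m$, with coordinates $y_i$. Choose general ternary forms
$f_0,\ldots,f_m$ of the same large degree, and let
\[
X=\Bigl\{f_0+\sum_i y_if_i=0\Bigr\}\subset Y_{\reg}\times\mathbb P^2.
\]
By Bertini's theorem, $X$ is smooth. It is projective over $Y_{\reg}$ with
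connected fibers, so it is irreducible and $\C[X]=\C[Y]$. A general fiber
$C$ is a smooth curve of genus at least two. The Kodaira--Spencer map at
$C$ is injective, because $f_1,\ldots,f_m$ are linearly independent modulo
the Jacobian ideal of $C$. Hence $H^0(C,T_X|_C)=0$.

The bundle $\mathcal E=\Omega_X|_C$ is an extension of $K_C$ by a trivial
bundle, so it is nef. If it is not ample, then it has a nonzero quotient
bundle $\mathcal Q$ of degree zero \cite{Har}. This quotient is nef, hence
semistable. The image in $\mathcal Q$ of the trivial subbundle is globally
generated, so it is a trivial subbundle of $\mathcal Q$. Its cokernel is a
bundle of degree zero and a quotient of $K_C$, so it vanishes. Thus
$\mathcal Q$ is trivial, contrary to $H^0(C,\mathcal E^*)=0$.

Therefore $\mathcal E$ is ample, and $H^0(C,\Sym^k\mathcal E^*)=0$ for all
$k>0$. Since $C$ is general, $H^0(X,\Sym^kT_X)=0$ for all $k>0$. Hence
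$\C[T^*X]=\C[Y]$.
\end{proof}

\end{document}
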